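\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{Order of the spin-gap transition in one and two layers:
self-consistent gauge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the zero-temperature pairing of fermions coupled to a transverse
gauge field, both within a single layer and between two layers.
The gap may have any frequency dependence, and it acts back on the gauge
propagator. We show that the pair-breaking and pair-enhancing gauge modes
of a bilayer never cancel, so that interlayer pairing needs a finite
coupling. For the physical dynamical exponent $z=3$ we prove that both
transitions are first order, for every gauge coupling and cutoff.
For $z$ near 2 we prove that the bilayer transition is continuous, as is
the single-layer transition in the scaling limit, and we obtain the
exponents. These statements are exact within the self-consistent
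one-loop theory.
\end{abstract}
\maketitle

In the slave-boson description of a doped Mott insulator the spin is
carried by fermions which form a Fermi surface and couple to a U(1) gauge
field. A spin gap opens when these fermions pair. The same problem arises
in spin liquids with a spinon Fermi surface and in the half-filled Landau
level. In each case the transverse gauge field is overdamped, with
$\omega\sim q^z$ and $z=3$ for short-range forces, and one would like to
know how it changes the onset of pairing.

Ubbens and Lee \cite{UL,UL2} computed the gauge-field energy for a
frequency-independent gap $\Delta$. In a single layer they found a cost
$\Delta^{5/3}$, which makes the transition first order. In a bilayer they
found that the in-phase mode $a_+$ opposes interlayer pairing while the
out-of-phase mode $a_-$ favors it. They expected the two effects to
cancel for the most part, so that the mean-field transition would survive.
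Bonesteel \cite{Bon} obtained a first-order transition for composite
fermions, also with a constant gap. Bonesteel, McDonald and Nayak
\cite{BMN} showed that $a_-$ wins in quantum Hall bilayers, where it is
the softer mode.

The first-order conclusion has since been disputed. Metlitski, Mross,
Sachdev and Senthil \cite{MMSS} found a continuous single-layer transition
in an expansion in $z-2$. Wang, Mandal, Chung and Chakravarty \cite{Wang}
found one at $z=3$ from a frequency-dependent gap equation containing the
normal-state gauge propagator. To decide the matter one must keep both the
frequency dependence of the gap and its feedback on the propagator.
Chubukov, Finkel'stein, Haslinger and Morr \cite{CFHM} solved equations of
this type numerically for a ferromagnet, where they found a first-order
transition caused by thermal fluctuations. Here we treat the gauge problem
at $T=0$ analytically.

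We take a circular Fermi surface with density of states $N_0$ per spin, and
an attraction of dimensionless strength $\lambda_0$ acting at Matsubara
frequencies $|\omega|<\Lambda$. The label $\parallel$ denotes pairing in a
single layer, and $\perp$ denotes pairing between two identical layers,
each with its own gauge field. The state is uniform and isotropic, and the
slave bosons are not condensed. Let $\tilde\omega$ be the renormalized
frequency and $\tilde\Delta$ the anomalous self-energy. As in
Ref.~\cite{YA}, we use as variables the energy-integrated Green's functions
$(c,s)=(\tilde\omega,\tilde\Delta)/(\tilde\omega^2+\tilde\Delta^2)^{1/2}$.
Thus $s(\omega)$ is real and even, $|s|\le1$, and
$c={\rm sgn}(\omega)\sqrt{1-s^2}$. We write $u=1-|c|$, so that
$2u=s^2+u^2$ and $u\le s^2$.

We work in the usual limit $q\ll k_F$,
$v_Fq\gg|\tilde\omega|,|\tilde\Delta|$. The two band energies in the current
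bubble are then integrated independently, and the polarization of
Ref.~\cite{UL} takes the form (compare Ref.~\cite{CFHM})
\begin{equation}
\Pi_\pm=\chi q^{z-1}+\frac{k_F}{\pi q}K_\pm(\nu),\qquad
K_\pm(\nu)=\frac12\int_{-\infty}^\infty d\omega\,[1-cc'\pm ss'] ,
\label{K}
\end{equation}
where a prime means evaluation at $\omega+\nu$. In the normal state
$K_\pm=|\nu|$. A single layer has only the mode $\Pi_+$. We allow
$2<z\le3$ and put $p=2/z$.

Each mode contributes $\frac12{\rm Tr}\ln\Pi$ to the Luttinger-Ward energy
\cite{ZBC}. The momentum integral gives
$gN_0\int_0^\infty(K^p-\nu^p)d\nu$ relative to the normal state, with
$gN_0=(k_F/\pi\chi)^p/(8\pi\sin\pi p)$. The energy per layer, in units of
$gN_0$, is therefore
\begin{gather}
E=E_0-\lambda M^2,\qquad E_0=2\zeta\int\omega u\,d\omega+G,\qquad
M=\int_0^\Lambda s\,d\omega, \label{E}\\
G_\parallel=\int(K_+^p-\nu^p)\,d\nu,\qquad
G_\perp=\frac12\int(K_+^p+K_-^p-2\nu^p)\,d\nu . \nonumber
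\end{gather}
Here $\zeta=1/g$ and $\lambda=\lambda_0/g$. Integrals without limits run
over $(0,\infty)$. Varying $E$ subject to $c^2+s^2=1$ gives the Eliashberg
equations
\[
\tilde\omega/g=\zeta\omega+\tfrac12V_n*c,\qquad
\tilde\Delta/g=\lambda M\,\Theta(\Lambda-|\omega|)-\tfrac12V_a*s ,
\]
where $*$ is convolution. With the self-consistent interactions
$V_\pm=pK_\pm^{p-1}$, we have $V_n=V_a=V_+$ for $\parallel$ and
$V_{n,a}=(V_+\pm V_-)/2$ for $\perp$. The normal state has
$\tilde\omega=\omega+g\omega^p$, so it is a non-Fermi liquid below
$\omega_0=g^{1/(1-p)}$. The value $\zeta=0$ is the scaling limit
$\Lambda\ll\omega_0$.

We admit every $s$ for which $\|s\|^2=\int(\zeta\omega+\omega^p)s^2$ is
finite, and define
\[
W=\int\omega^ps^2,\qquad m=\int s^2,\qquad e(\lambda)=\inf_sE,\qquad
\lambda_t=\inf_s E_0/M^2 .
\]
Since $|s|\le1$, we have $m^{1+p}\le(1+p)W$. The normal state is the
ground state up to $\lambda_t$. Let $\lambda_c$ be the coupling at which it
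becomes linearly unstable. We shall prove three statements.

(i) There is a numerical constant $\kappa>0$ such that
$G_\parallel,G_\perp\ge\kappa W$ for every state. Hence $\lambda_t>0$.

(ii) Let $z=3$, with any $\zeta\ge0$ and any $\Lambda$. Then
$0<\lambda_t<\lambda_c$ in both geometries. There is an $M_0>0$ such that,
just above $\lambda_t$, every state with $E<0$ has $|M|\ge M_0$, and
$e(\lambda)\le-M_0^2(\lambda-\lambda_t)$. For a single layer this holds
throughout $8/3\le z\le3$.

(iii) There is a $z_0>2$ such that for $2<z<z_0$ the transition is
continuous and $\lambda_t=\lambda_c$. This holds for the bilayer at any
$\zeta$ and for the single layer at $\zeta=0$. As
$\lambda\downarrow\lambda_c$,
\begin{equation}
-e(\lambda)\asymp(\lambda-\lambda_c)^{(1+p)/(1+p-2\beta_*)} ,
\label{exponent}
\end{equation}
where $\asymp$ means that the ratio stays between two positive constants.
For $\perp$, $\beta_*=p$. For $\parallel$, $\beta_*$ is the root
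$\beta_0\in(0,p)$ of $\tau(\beta)=-1$, with $\tau$ given in
Eq.~(\ref{tau}).

We begin by separating the quadratic part of the energy. For $\nu>0$ write
$K_\pm=\nu+A\pm B$. Then $B=\frac12\int_{-\infty}^\infty ss'\,d\omega$ and
\begin{equation}
A=2\int_\nu^\infty u-\int u(\omega)u(\omega+\nu)\,d\omega
+\frac12\int_0^\nu u(\omega)u(\nu-\omega)\,d\omega .
\label{A}
\end{equation}
From these expressions and $c^2+s^2=1$ we obtain
\begin{equation}
0\le A\le2m,\qquad |B|\le m,\qquad
\nu+A=m+\frac14\int_{-\infty}^\infty(c-c')^2d\omega\ge m .
\label{AB}
\end{equation}
Equation (\ref{A}) also gives $p\int\nu^{p-1}A=W+H$, where
\[
H=\int\omega^pu^2-\frac p2\iint k(\omega,\omega')u(\omega)u(\omega'),\qquad
k=|\omega-\omega'|^{p-1}-(\omega+\omega')^{p-1}.
\]
Since $k\ge0$ and $\int k\,d\omega'=2\omega^p/p$, we have
$0\le H\le\int\omega^pu^2$.

Similarly $p\int\nu^{p-1}B=\int s\,{\cal T}s$, where
${\cal T}s=\frac p2|\omega|^{p-1}*s$. For $p<{\rm Re}\,\beta<1$, Fourier
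transformation gives
${\cal T}|\omega|^{-\beta}=\tau(\beta)|\omega|^{p-\beta}$ with
\begin{equation}
\tau(\beta)=\Gamma(1+p)\cos\frac{\pi p}2\;
\frac{\Gamma(1-\beta)\sin(\pi\beta/2)}
{\Gamma(1+p-\beta)\sin[\pi(\beta-p)/2]} .
\label{tau}
\end{equation}
Kernels of this kind are familiar from quantum-critical pairing \cite{AC}.
Put $a=(1-p)/2$ and $b=(1+p)/2$. The Schur test with $|\omega|^{-b}$ gives
$\int|s|{\cal T}|s|\le\tau(b)W$.

The form $\int s{\cal T}s$ is also nonnegative. To see this, let
$w_\delta(\nu)$ equal $p\nu^{p-1}$ for $\nu\ge\delta$ and the tangent line
at $\delta$ for $\nu<\delta$. Then
$w_\delta=\int_\delta^\infty(t-\nu)_+\,p(1-p)(2-p)t^{p-3}dt$, and
\[
\int(t-\nu)_+B\,d\nu=\frac14\int_{-\infty}^\infty dx
\Big(\int_x^{x+t}s\Big)^2 .
\]
So $I_\delta=\int w_\delta B$ is nonnegative and increases to
$\int s{\cal T}s$ as $\delta\downarrow0$.

Now define $\rho(x)=1+px-(1+x)^p$ for $x\ge-1$. It is nonnegative, and it
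increases for $x>0$. Using $e^{-t}\ge1-t$ with $t=(1-p)\ln(1+x)$, we find
\begin{equation}
\rho(x)\le(1-p)[(1+x)\ln(1+x)-x]\le C(1-p)\min(x^2,|x|^{3/2}).
\label{rho}
\end{equation}
Throughout, $C$ denotes a positive constant whose value may change.
Collecting terms, we have the exact decomposition $E_0=Q+N-R$, with
\begin{gather*}
Q_\perp=\|s\|^2,\qquad Q_\parallel=\|s\|^2+\int s{\cal T}s,\qquad
0\le N=\zeta\int\omega u^2+H\le\|u\|^2,\\
R_\parallel=R_+,\qquad R_\perp=\tfrac12(R_++R_-),\qquad
R_\pm=\int\nu^p\rho\Big(\frac{A\pm B}\nu\Big)d\nu\ge0 .
\end{gather*}
The term $R$ is the energy gained when the gauge propagator adjusts to the
paired state.

The linear instability occurs at $\lambda_c=\inf Q/M^2$. The minimizing
profile $\phi$ is the unique finite-norm solution of
\begin{equation}
(\zeta\omega+\omega^p)\phi+{\cal T}\phi=\Theta(\Lambda-\omega),
\label{phi}
\end{equation}
with ${\cal T}$ omitted for $\perp$, and $1/\lambda_c=M[\phi]=Q[\phi]$.
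Completing the square gives
\begin{equation}
E_0-\lambda_cM^2=\min_\Phi Q[s-\Phi\phi]+N-R ,
\label{square}
\end{equation}
where the minimum is at $\Phi=\lambda_cM$. If the propagator is frozen,
$R$ is absent and the right side is nonnegative. Only the feedback can
preempt the linear instability.

As trial states we shall use $s_\Phi$, defined as $f=\Phi\phi$ clipped to
the interval $[-1,1]$. For these,
\begin{equation}
Q[s_\Phi-f]+N\le C\int(\zeta\omega+\omega^p)\min(f^2,f^4) .
\label{clip}
\end{equation}

Let us now ask whether the two gauge modes can cancel. With
$(c,s)=(\cos\theta,\sin\theta)$, Eq.~(\ref{K}) reads
$K_\pm=\int_{-\infty}^\infty\sin^2\frac12(\theta\pm\theta')\,d\omega$.
The product of the two sines is $\frac12(c'-c)$, whose integral is $\nu$.
The Cauchy-Schwarz inequality therefore gives
\begin{equation}
K_+(\nu)K_-(\nu)\ge\nu^2 .
\label{CS}
\end{equation}
It follows that $\Pi_+\Pi_-$ is never below its normal-state value. At no
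momentum or frequency does the gain from $a_-$ exceed the cost of $a_+$.

To turn this into (i), take $s\ne0$ and $w=w_{m/2}$, and consider
$h_\pm=K_\pm^p-\nu^p\mp wB$. The constants in this paragraph and the next
are uniform for $2/3\le p<1$. For $\nu\ge m/2$, put $x=A/\nu\le4$ and
$\sinh t=\pm B/\nu$, so that $|\sinh t|\le2$. Then
\[
h_\pm/\nu^p=(1+x+\sinh t)^p-1-p\sinh t ,
\]
and Eq.~(\ref{CS}) says that $x\ge\cosh t-1$. At $x=\cosh t-1$ the right
side is $e^{pt}-1-p\sinh t$. For $t<0$ this is at least $e^{pt}-1-pt$. For
$t>0$ it is at least $pt^2(p/2-0.27)$, because $\sinh t-t\le0.27t^2$ in our
range. In both cases it is at least $(\cosh t-1)/C$. The derivative with
respect to $x$ is at least $p\,7^{p-1}$. Hence $h_\pm\ge\nu^{p-1}A/C$.

For $\nu<m/2$ we rescale to $m=1$. By Eq.~(\ref{AB}),
$h_\pm\ge(1+x)^p-wx-\nu^p$, where now $x=\pm B\in[-1,1]$. This is concave
in $x$, so it suffices to check $x=\pm1$. On $(0,\frac12)$ the function
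$w-\nu^p$ decreases and $w+\nu^p$ increases. The values at $x=-1$ and $x=1$
are thus at least $2^{-p}(2p-1)$ and $2^{-p}(4^p-1-2p)$, both of which
exceed $0.09$. Hence $h_\pm\ge0.09\,m^p$, whereas
$p\int_0^{m/2}\nu^{p-1}A\le2m^{1+p}$.

Adding the two ranges gives
$\int h_\pm\ge\kappa p\int\nu^{p-1}A\ge\kappa W$. Since
\begin{equation}
G_\parallel=I_{m/2}+\int h_+,\qquad G_\perp=\frac12\int(h_++h_-),\qquad
h_\pm\ge0 ,
\label{Gh}
\end{equation}
we obtain $G\ge\kappa W$. Then $E_0\ge\int(\zeta\omega+\kappa\omega^p)s^2$,
and the Cauchy-Schwarz inequality gives
\begin{equation}
\frac1{\lambda_t}\le\int_0^\Lambda\frac{d\omega}{\zeta\omega+\kappa\omega^p}
<\infty .
\label{threshold}
\end{equation}
This proves (i). In particular, the constant-gap state of Ref.~\cite{UL}
costs a strictly positive multiple of $\Delta^{5/3}$ in the bilayer as well.

Next we show that $\lambda_t<\lambda_c$ forces a jump in $M$. Fix
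$\lambda_1<\lambda_c$, and suppose there are states $s_n$ with
$E_0<\lambda_1M_n^2$ and $M_n\to0$. By (i), $\psi_n=s_n/M_n$ is bounded in
norm. A subsequence converges weakly to some $\psi$, with $M[\psi]=1$.
Also $m_n^{1+p}\le CM_n^2$, so $m_n^2=o(M_n^2)$.

Fix $\delta>0$ and take $n$ so large that $m_n/2<\delta$. In
Eq.~(\ref{Gh}) we drop $h_\pm$ for $\nu<\delta$ and use
$I_{m/2}\ge I_\delta$. For $\nu>\delta$, Eqs.~(\ref{AB}) and (\ref{rho})
give $h_\pm\ge p\nu^{p-1}A-Cm^2\nu^{p-2}$, and Eq.~(\ref{A}) gives
\[
p\int_\delta^\infty\nu^{p-1}A\ge\int(\omega^p-\delta^p)_+s^2-\delta^{p-1}m^2 .
\]
Thus $E_0[s_n]\ge Q_\delta[s_n]-C_\delta m_n^2$, where
\[
Q_\delta=\int[\zeta\omega+(\omega^p-\delta^p)_+]s^2+I_\delta ,
\]
with $I_\delta$ omitted for $\perp$. This quadratic form is bounded and
nonnegative, hence weakly lower semicontinuous, so
$Q_\delta[\psi]\le\lambda_1$. Letting $\delta\to0$ gives
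$Q[\psi]\le\lambda_1<\lambda_c$, a contradiction.

Every state with $E_0<\lambda_1M^2$ therefore has $|M|\ge M_0$, for some
$M_0>0$. If $\lambda_t<\lambda_c$, choose $\lambda_1$ between them. States
with $E_0/M^2\to\lambda_t$ then give
$e(\lambda)\le-M_0^2(\lambda-\lambda_t)$. So (ii) follows once we find a
single state which makes Eq.~(\ref{square}) negative.

We do this first for a single layer. Put $y=b-\beta$. The duplication and
product formulas for the Gamma function turn Eq.~(\ref{tau}) into
\begin{equation}
\tau=\tau(b)\prod_{n\ge0}\frac{1-y^2/(b+2n)^2}{1-y^2/(a+2n)^2} .
\label{product}
\end{equation}
For ${\rm Im}\,y^2>0$, the argument of the $n$th factor is the angle which
the interval $[(a+2n)^2,(b+2n)^2]$ subtends at $y^2$. These intervals are
disjoint, so $0<\arg\tau<\pi$. Consequently $1+\tau$ vanishes only for real
$y^2$, and $\tau$ increases with $y^2$ between its poles. The zeros of
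$1+\tau$ are $y=\pm y_n$, with exactly one $y_n$ in each interval
$(a+2n,b+2n)$. We set $\beta_0=b-y_0$. For $0<\beta<p$, we have
$\tau(\beta)<-1$ precisely when $\beta>\beta_0$.

For $2/3\le p\le3/4$,
\[
-\tau(\tfrac12)=\sqrt{\frac\pi2}\,\frac{\Gamma(1+p)}{\Gamma(\frac12+p)}\,
\frac{\sin[\pi(1-p)/2]}{\sin[\pi(p-\frac12)/2]}
\ge0.88\sqrt{\frac\pi2}>1 ,
\]
where we used $0.88<\Gamma\le1$ on $[1,2]$. Thus $\beta_0<\frac12$ for
$8/3\le z\le3$.

This inequality makes $\phi$ square integrable. The Mellin transform
$\hat\phi(\beta)=\int\phi\,\omega^{\beta-1}d\omega$ is square integrable on
the line ${\rm Re}\,\beta=b$. There Eq.~(\ref{phi}), together with
$\tau(1+p-\beta)=\tau(\beta)$, gives
\begin{equation}
\hat\phi(\beta)=\frac1{1+\tau(\beta)}
\Big[\frac{\Lambda^{\beta-p}}{\beta-p}-\zeta\hat\phi(\beta+1-p)\Big].
\label{mellin}
\end{equation}
If $\zeta>0$, Eq.~(\ref{phi}) shows that $W[\omega^{1-p}\phi]$ is finite.
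Then $\hat\phi$ is analytic for $b<{\rm Re}\,\beta<b+1-p$, with uniformly
bounded $L^2$ norms on vertical lines.

In the strip $\frac12\le{\rm Re}\,\beta\le b$ the factor $1/(1+\tau)$ is
analytic and bounded, since $\beta_0<\frac12$ and $\tau\to0$ at large
$|{\rm Im}\,\beta|$. It vanishes at $\beta=p$, which removes the pole in
the bracket. Each use of Eq.~(\ref{mellin}) therefore extends $\hat\phi$
to the left by $1-p$, with the same $L^2$ property, until we reach
${\rm Re}\,\beta=\frac12$. For $\zeta=0$ one step suffices. By the
Paley-Wiener theorem for a strip, $m_\phi=\int\phi^2$ is finite.

The Cauchy-Schwarz inequality and scaling now give
$|{\cal T}\phi(\omega)-{\cal T}\phi(0)|\le C\omega^{p-1/2}$. We must have
${\cal T}\phi(0)=1$. Otherwise Eq.~(\ref{phi}) would give
$\phi\sim\omega^{-p}$ near zero, which is not square integrable. Hence
$|\phi|\le C\omega^{-1/2}$ for all $\omega$.

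We can now estimate the energy of $s_\Phi$ as $\Phi\to0$. The range
$\omega>1$ contributes $O(\Phi^4)$ to Eq.~(\ref{clip}). For $\omega<1$, the
integrand divided by $\Phi^{2+2p}$ tends to zero pointwise and is bounded by
$C\omega^p|\phi|^{2+2p}\le C\phi^2$. By dominated convergence the whole
cost is $o(\Phi^{2+2p})$.

On the other hand $s_\Phi/\Phi\to\phi$ in $L^2$. So $B/\Phi^2$ converges
uniformly to a continuous function which equals $m_\phi$ at $\nu=0$. For
small $\Phi$ and $\nu<\Phi^2$ we then have $(A+B)/\nu\ge m_\phi/2$, and
\begin{equation}
R_\parallel\ge\frac{\rho(m_\phi/2)}{1+p}\,\Phi^{2+2p} .
\label{gain}
\end{equation}
The gain exceeds the cost, which proves (ii) for a single layer. At $z=3$
the negative term is $\Phi^{10/3}$. It arises because pairing gives the
gauge field the mass $K_+(0)=2m$. This is a quantum version of the
mechanism of Halperin, Lubensky and Ma \cite{HLM}.

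The bilayer needs a different argument. Here
$\phi=\Theta(\Lambda-\omega)/(\zeta\omega+\omega^p)$ is not square
integrable, and cost and gain turn out to be of the same order. Take
$p=2/3$ and $\Phi=\Delta^{2/3}$. As $\Delta\to0$, $s_\Phi(\Delta x)$
increases to
\[
s_*(x)=\min(1,|x|^{-2/3}),
\]
which has $m=4$. We use a star for all quantities built from $s_*$.
Dividing the two costs in Eq.~(\ref{square}) by $\Delta^{5/3}$, we find
\begin{align}
\limsup\Delta^{-5/3}Q[s_\Phi-\Phi\phi]
&\le\int_0^1x^{2/3}(x^{-2/3}-1)^2dx=\frac85 ,\nonumber\\
\limsup\Delta^{-5/3}N&\le\int x^{2/3}u_*^2<\int x^{2/3}s_*^4=\frac85 .
\label{cost}
\end{align}
The terms containing $\zeta$ are $O(\Delta^2)$ and drop out. The rescaled
functions $A$ and $B$ converge pointwise by dominated convergence. Fatou's
lemma then gives $\liminf\Delta^{-5/3}R_\perp\ge\frac12R_+[s_*]$.

To bound this gain we show that $K_+(\nu)\ge K_+(0)=8$ for $s_*$. From
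Eq.~(\ref{K}),
\[
K_+(\nu)-K_+(0)=\frac14\int_{-\infty}^\infty[(c-c')^2-(s-s')^2]\,dx .
\]
For a continuous function $F$ of bounded variation,
\[
\int_{-\infty}^\infty[F(x+\nu)-F(x)]^2dx
=\iint(\nu-|x_1-x_2|)_+\,dF(x_1)\,dF(x_2).
\]
The cross terms between the positive and negative axes are nonnegative for
$c_*$ and nonpositive for $s_*$. It is thus enough to compare the terms
with $x_1,x_2>1$. There $1-s_*$ and $c_*$ both rise from 0 to 1, with
inverse functions
\[
X(t)=(1-t)^{-3/2},\qquad Y(t)=(1-t^2)^{-3/4}.
\]
The two terms are the integrals of $(\nu-|X(t_1)-X(t_2)|)_+$ and
$(\nu-|Y(t_1)-Y(t_2)|)_+$ over the unit square. The second is at least as
large as the first, because
\[
0\le\frac{dY}{dt}=\tfrac32t(1-t^2)^{-7/4}\le\tfrac32(1-t)^{-5/2}=\frac{dX}{dt}.
\]

We conclude that $A+B\ge8-\nu$, so that
\[
\frac12R_+[s_*]\ge\frac12\int_0^8
\Big(\frac13\nu^{2/3}+\frac{16}3\nu^{-1/3}-4\Big)d\nu=\frac{16}5 .
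\]
The total cost in Eq.~(\ref{cost}) is strictly less than $16/5$. Hence
Eq.~(\ref{square}) is negative for small $\Delta$, and the proof of (ii) is
complete.

We turn to $z$ near 2, where Eq.~(\ref{rho}) shows that the feedback is
weak. We need bounds on $\phi$ which are uniform as $p\to1$. For a single
layer with $\zeta=0$ we rescale to $\Lambda=1$ and solve
Eq.~(\ref{mellin}) explicitly.

As a function of $y^2$, $\tau/(1+\tau)$ maps the upper half plane into
itself and tends to zero as $y^2\to-\infty$. Its Nevanlinna representation
is therefore a sum of terms $1/(y_n^2-y^2)$ with positive coefficients.
It equals 1 at $y=a$. Subtracting it from this value gives
\begin{equation}
\frac1{1+\tau}=\sum_nr_n\frac{a^2-y^2}{y_n^2-y^2},\qquad r_n>0,\quad
\sum_nr_n=1 .
\label{pick}
\end{equation}
Since $\beta-p=a-y$, inverting the Mellin transform term by term yields
\[
\phi=\begin{cases}
\ \ \,\frac12\sum_nr_n(1+a/y_n)\,\omega^{-b+y_n},&\omega<1,\\[2pt]
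-\frac12\sum_nr_n(1-a/y_n)\,\omega^{-b-y_n},&\omega>1.
\end{cases}
\]
By Eq.~(\ref{tau}), $\tau(\frac34)\to0$ as $p\to1$, so $\beta_0>\frac34$ for
$p$ near 1. At $y=b$ the left side of Eq.~(\ref{pick}) is 1 and all terms
with $n\ge1$ are negative. Thus $r_0\ge1-y_0^2/b^2>\frac12$, and
\begin{equation}
\tfrac14\omega^{-\beta_0}\le\phi\le\omega^{-\beta_0}\quad(\omega<1),\qquad
|\phi|\le\omega^{-b}\quad(\omega>1).
\label{phibound}
\end{equation}

Now take any state $s\ne0$, in either geometry. Put $\Phi=\lambda_cM$ and
$f=\Phi\phi$, and define $\ell$ by $W[s-f]=\ell^{1+p}$. Because $|s|\le1$,
\begin{equation}
\int\omega^p(|f|-1)_+^2\le\ell^{1+p} .
\label{ell}
\end{equation}
We claim that $|f(x)|\le C(\ell/x)^{3/4}$ for $x\ge\ell$. Here and down to
Eq.~(\ref{lower}), $C$ is independent of $\zeta$, $\Lambda$ and $p$, for
$p$ near 1.

For the bilayer, $|f|$ and $\omega^p|f|$ are nonincreasing.
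Equation (\ref{ell}) gives $|f(\ell)|\le1+\sqrt2$, and the claim follows.
For the single layer we insert the lower bound (\ref{phibound}) into
Eq.~(\ref{ell}). This gives $|\Phi|\le C\ell^{\beta_0}$ if $\ell\le1$, and
$|\Phi|\le C\ell^b$ if $\ell>1$. The upper bounds in Eq.~(\ref{phibound})
then give the claim.

Let $m(x)=\int_x^\infty s^2$. For $x\ge\ell$ we have
\[
m(x)\le2\int_x^\infty f^2+2x^{-p}\ell^{1+p}\le C\ell(\ell/x)^{1/2},
\]
and so $m\le\ell+m(\ell)\le C\ell$. Equation (\ref{A}) gives
$A\le2m(\nu/2)$. Writing $B=\int_{-\nu/2}^\infty ss'\,d\omega$ gives
$B^2\le2m\,m(\nu/2)$. Hence $A+|B|\le C\ell\min[1,(\ell/\nu)^{1/4}]$.

We apply Eq.~(\ref{rho}) with the power $3/2$ for $\nu<\ell$ and the power
2 for $\nu>\ell$. The result is $R\le C(1-p)\ell^{1+p}$. Since
$Q\ge W$ and $N\ge0$, Eq.~(\ref{square}) yields
\begin{equation}
E_0-\lambda_cM^2\ge[1-C(1-p)]\,\ell^{1+p}\ge\tfrac12\ell^{1+p}
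\label{lower}
\end{equation}
for all $p$ sufficiently close to 1. This fixes $z_0$.

To obtain the exponent, put $\alpha=(1+p)/\beta_*>2$. In both geometries
$\phi\asymp\omega^{-\beta_*}$ on $(0,\Lambda)$, and
$|\phi|\le C\omega^{-\beta_*}$ everywhere. As $|M|\le\Lambda$,
Eqs.~(\ref{ell}) and (\ref{lower}) give
$E_0-\lambda_cM^2\ge|M|^\alpha/C$ for every state. Conversely, the states
$s_\Phi$ have $M\simeq\Phi/\lambda_c$ for small $\Phi$. For them
Eq.~(\ref{clip}) gives $E_0-\lambda_cM^2\le CM^\alpha$, the integral being
convergent because $2\beta_*<1+p<4\beta_*$.

Thus $\lambda_t=\lambda_c$, and every state with $E\le0$ has
$|M|\le C(\lambda-\lambda_c)^{1/(\alpha-2)}$. Minimizing the two bounds over
$M$ gives Eq.~(\ref{exponent}) and proves (iii). For the bilayer the
exponent is $(z+2)/(z-2)$. For the single layer it is $b/y_0$, which
approaches $[2/(z-2)]^{1/2}$ as $z\to2$.

These results explain why the earlier calculations disagree. The
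constant-gap argument predicts a first-order transition for every $z>2$,
since $\Delta^{1+p}$ always dominates the mean-field energy. Statement
(iii) shows that this argument is not valid, and confirms the continuous
transition of Ref.~\cite{MMSS} near $z=2$. Statement (ii) shows that, in
the self-consistent theory, this continuous transition does not extend to
$z=3$. There the discontinuity is produced by the gain $R$, which is absent
when the normal-state propagator is used.

In the bilayer the cancellation proposed in Ref.~\cite{UL} does remove
${\cal T}$ from the linearized gap equation, but it leaves the self-energy
$\omega^{2/3}$ in place. At $z=3$, Eq.~(\ref{threshold}) and
$\lambda_t<\lambda_c$ confine the critical interlayer attraction to
\begin{equation}
3\ln\!\big[1+(\Lambda/\omega_0)^{1/3}\big]<\frac1{\lambda_0}
\le3\ln\!\big[1+\kappa^{-1}(\Lambda/\omega_0)^{1/3}\big].
\end{equation}
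For $\Lambda\gg\omega_0$, interlayer pairing therefore requires the
mean-field gap $2\Lambda e^{-1/\lambda_0}$ to exceed a threshold of order
$\omega_0$, and it sets in with a jump.

Finally we note the limits of the analysis. All statements concern the
functional (\ref{E}) at $T=0$. It omits vertex corrections, which have no
small parameter at $z=3$ with two spin species. It also omits corrections
to the limit taken in Eq.~(\ref{K}), and spatial fluctuations of the order
parameter. We have defined the ground-state energy as an infimum and have
not needed to show that it is attained. We have not located the value of
$z$ at which the order changes, and for a single layer statement (iii) is
proved only in the scaling limit.

\begin{thebibliography}{99}
\bibitem{UL} M. U. Ubbens and P. A. Lee, {\it Spin-gap formation in
cuprates: gauge theory}, arXiv preprint (December 1993).
\bibitem{UL2} M. U. Ubbens and P. A. Lee, Phys. Rev. B {\bf 49}, 6853 (1994).
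\bibitem{Bon} N. E. Bonesteel, Phys. Rev. Lett. {\bf 82}, 984 (1999);
arXiv:cond-mat/9807146.
\bibitem{BMN} N. E. Bonesteel, I. A. McDonald, and C. Nayak,
Phys. Rev. Lett. {\bf 77}, 3009 (1996); arXiv:cond-mat/9601112.
\bibitem{MMSS} M. A. Metlitski, D. F. Mross, S. Sachdev, and T. Senthil,
Phys. Rev. B {\bf 91}, 115111 (2015); arXiv:1403.3694.
\bibitem{Wang} Z. Wang, I. Mandal, S. B. Chung, and S. Chakravarty,
{\it Pairing in half-filled Landau level}, arXiv:1408.6860.
\bibitem{CFHM} A. V. Chubukov, A. M. Finkel'stein, R. Haslinger, and
D. K. Morr, Phys. Rev. Lett. {\bf 90}, 077002 (2003);
arXiv:cond-mat/0210653.
\bibitem{YA} E. A. Yuzbashyan and B. L. Altshuler, {\it Migdal-Eliashberg
theory as a classical spin chain}, arXiv:2205.06442.
\bibitem{ZBC} For the Luttinger-Ward energy of a quantum-critical metal see
S.-S. Zhang, E. Berg, and A. V. Chubukov, arXiv:2301.01873.
\bibitem{AC} A. Abanov and A. V. Chubukov, arXiv:2004.13220.
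\bibitem{HLM} B. I. Halperin, T. C. Lubensky, and S.-K. Ma,
Phys. Rev. Lett. {\bf 32}, 292 (1974).
\end{thebibliography}
\end{document}
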